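\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{propconstr}[subsection]{Proposition-Construction}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\pcref}[1]{Proposition-Construction~\ref{#1}}
\nc{\BC}{\mathbb C}\nc{\BV}{\mathbb V}\nc{\BG}{\mathbb G}
\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}\nc{\CK}{\mathcal K}
\nc{\CL}{\mathcal L}\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}
\nc{\CO}{\mathcal O}\nc{\CQ}{\mathcal Q}\nc{\CV}{\mathcal V}
\nc{\CW}{\mathcal W}\nc{\CZ}{\mathcal Z}
\nc{\bH}{\mathbf H}\nc{\bM}{\mathbf M}
\nc{\fg}{\mathfrak g}\nc{\fz}{\mathfrak z}\nc{\fZ}{\mathfrak Z}
\nc{\hg}{\widehat{\mathfrak g}}\nc{\cg}{\check{\mathfrak g}}
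\nc{\cG}{\check G}\nc{\tZ}{\widetilde{\mathfrak Z}}
\nc{\crit}{{\on{crit}}}\nc{\nilp}{{\on{nilp}}}
\nc{\Rep}{\on{Rep}}\nc{\Spec}{\on{Spec}}\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}\nc{\Gr}{\on{Gr}}\nc{\Fl}{\on{Fl}}\nc{\id}{\on{id}}
\nc{\gmod}{\hg_\crit\text{-mod}}
\nc{\ppart}{(\!(t)\!)}\nc{\pparz}{(\!(z)\!)}
\nc{\vac}{|0\rangle}

\begin{document}

\title[Deligne lattices and convolution]{Deligne lattices and convolution:
central sheaves and affine Kac-Moody algebras at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

The purpose of this paper is to give a short proof of the theorem of
E.~Frenkel and D.~Gaitsgory \cite{FG} that computes the action of central
sheaves on Iwahori-integrable representations of an affine Kac-Moody algebra
at the critical level. We obtain it from the uniqueness of Deligne's
extension of a connection across a puncture.

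\ssec{}

Let us recall the statement. Let $G$ be a simple adjoint group, $\cG$ its
Langlands dual, and $I\subset G\ppart$ the Iwahori subgroup. A representation
$V$ of $\cG$ gives two operations on $I$-integrable $\hg_\crit$-modules.

The first is convolution with the central sheaf $\CZ_V$ of \cite{Ga}. The
second comes from the center, whose spectrum is the space of opers on the
punctured disc \cite{FF}. An $I$-integrable module $\CM$ is supported on the
formal neighborhood $\Spec(\tZ)$ of the opers with a regular singularity and
unipotent monodromy. There the connection associated with $V$ has a Deligne
extension, whose fiber at the origin is a vector bundle $\CV$ on
$\Spec(\tZ)$. The main theorem of \cite{FG} is an isomorphism
\begin{equation} \label{intro main}
\CZ_V\star \CM\simeq \CV\underset{\tZ}\otimes \CM,
\end{equation}
which respects monodromy and tensor products of representations.

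\ssec{}

The prototype of \eqref{intro main} is the computation, by Beilinson and
Drinfeld \cite{BD}, of the convolution of a spherical sheaf with the vacuum
module $\BV$. The idea of \cite{FG} is to deduce \eqref{intro main} from it
by placing $\CM$ at the origin, placing $\BV$ at a second point $z$, and
letting $z$ tend to $0$.

In \cite{FG} the limit is taken by means of chiral pairings. These are first
built for the chiral algebra of differential operators on $G$, with
coefficients in unipotent local systems, and are carried over to other
modules by semi-infinite cohomology. The compatibility with tensor products
requires three-term identities with two moving points, and the two-parameter
analysis of central sheaves in \cite{Ga1}. Invertibility is deduced last,
from this compatibility.

\ssec{}

We keep the degeneration, but take the limit by reduction modulo $z$. The
sheaf $\CZ_V$ is the fiber at $z=0$ of a family of D-modules $\CL_V$, the
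Kashiwara--Malgrange lattice. The module $\CM$ is the fiber of a family
$\CM_X\subset \BV\otimes \CM[z^{\pm1}]$. We show that the convolution
$\CL_V\star\CM_X$ is a $\BC[z]$-lattice in
$V\otimes\BV\otimes\CM[z^{\pm1}]$. The Deligne extension of the oper defines
a second lattice in the same space. The two are commensurable, and the
connection has nilpotent residue on each. Therefore they are \emph{equal},
and their fibers at $z=0$ are the two sides of \eqref{intro main}.

The map so obtained is invertible and respects monodromy by construction.
Its compatibility with tensor products is an identity between maps of
torsion-free modules, so it can be checked for $z\neq 0$. A single moving
point suffices, and none of the tools listed in the previous subsection is
needed.

\ssec{}

Let us indicate what is taken from earlier work. Like \cite{FG}, we assume
the theorem of \cite{BD} on the vacuum module, the description of the support
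of Verma modules in \cite{FG2}, and the unipotence of the monodromy of
$\CZ_V$ from \cite{Ga}. We also use the description of nearby cycles due to
Kashiwara and Malgrange \cite{Ka,Ma}, and the definition of convolution over
a base. No result of \cite{FG} is used.

The uniqueness argument for lattices is that of Deligne \cite{De} and
Kashiwara \cite{Ka}. The device of controlling the top cohomology of a
convolution by adjunction with $V^*$ goes back to Beilinson and Drinfeld; see
\cite{FG}, Theorem 4.14, and the account in \cite{Ra}, Sect.~4. Nearby cycles
are used to find the local monodromy of global Hecke eigenvalues in
\cite{HNY,Yun}, and an \'etale counterpart of the family $\CL_V$ appears in
\cite{AGLR}.

The spherical case of \eqref{intro main} has since been absorbed into the
fundamental local equivalence of \cite{GLC}, and \cite{Nam} constructs an
Iwahori version of that equivalence. These much stronger results rest on the
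theory of factorization categories. We refer to them only for the definitions
in \secref{family}.

\ssec{}

The paper is arranged as follows. In \secref{sect 1} we construct $\CV$ and
state \thmref{main}. In \secref{sect 2} we review convolution over a base. In
\secref{sect 3} we construct the families $\CL_V$ and $\CM_X$. In
\secref{sect 4} we compare the two lattices, and deduce \thmref{main} and its
spherical version.

\section{Convolution with central sheaves} \label{sect 1}

\ssec{Recollections}

We work over $\BC$. Let $\fg$ be a simple Lie algebra and $G$ its adjoint
group. We write $\Rep(\cG)$ for the category of finite-dimensional
representations of $\cG$; everything extends to arbitrary representations by
taking direct sums. Modules over $\hg_\crit$ are discrete, with the central
generator acting as $1$, and $\gmod^I$ is the category of $I$-integrable
ones. D-modules on $\Gr=G\ppart/G[[t]]$, on $\Fl=G\ppart/I$, and on their
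versions in families, are critically twisted. When convenient we untwist them
by the critical line bundle.

The vacuum module $\BV$ is a vertex algebra, with vacuum vector $\vac$,
translation operator $T$ and center $\fz\simeq\End(\BV)$. An element
$a\in\BV$ defines a field $Y(a,z)$ on every $\hg_\crit$-module, and
\begin{equation} \label{fields}
Y(Ta,z)=\partial_zY(a,z),\qquad Y(s\cdot a,z)=Y(s,z)Y(a,z)\quad (s\in\fz).
\end{equation}
For $s\in\fz$ the coefficients of $Y(s,z)$ belong to the center $\fZ$ of the
completed enveloping algebra.

By \cite{FF} (see \cite{F}, Ch.~4), $\Spec(\fz)$ and $\Spec(\fZ)$ are the
spaces of $\cg$-opers on the disc and on the punctured disc. We trivialize
the underlying $\cG$-bundle by putting opers in canonical form. There is then
an element $A\in\cg\otimes\fz$ such that the tautological connection over
$\Spec(\fZ)$, written in the coordinate $z$, is $\partial_z+Y(A,z)$.

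\ssec{Deligne lattices}

Put $R=\BC[z]$. Let $E$ be a $\BC[z^{\pm1}]$-module with a $\BC$-linear
operator $\theta$ such that $\theta z=z(\theta+1)$. A \emph{Deligne lattice}
in $E$ is a $\theta$-stable $R$-submodule $L$ such that $L[z^{-1}]=E$ and
$\theta$ acts nilpotently on the \emph{fiber} $L/zL$. The latter action is
called the \emph{residue}.

We impose no finiteness condition, so for instance $E$ itself is a Deligne
lattice. Two submodules $L,L'$ are \emph{commensurable} if $z^nL\subset L'$
and $z^nL'\subset L$ for some $n$.

\begin{lem} \label{unique}
Commensurable Deligne lattices are equal.
\end{lem}

\begin{proof}
Suppose that a linear map $f$ satisfies
\begin{equation} \label{eigen}
N'\circ f=f\circ(N+c),\qquad N,N'\text{ nilpotent},\quad c\in\BC^\times.
\end{equation}
Then $f\circ(N+c)^m=0$ for large $m$, and so $f=0$.

Now let $n\geq0$ be minimal with $z^nL\subset L'$. If $n>0$, then
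multiplication by $z^n$ is a non-zero map $L/zL\to L'/zL'$ that satisfies
\eqref{eigen} with $c=n$. Hence $L\subset L'$, and by symmetry $L=L'$.
\end{proof}

\ssec{Vector bundles over opers}

By a weight we mean a character of the maximal torus of $G$. In \cite{FG2},
Sects.~2.9 and 7.6, a closed subscheme $\Spec(\fZ^{\lambda,\nilp})$ of
$\Spec(\fZ)$ is attached to each weight $\lambda$ with $\lambda+\rho$
dominant. These subschemes are pairwise disjoint and have the following
properties.

\begin{itemize}
\item[(a)] If $\mu+\rho$ is in the Weyl group orbit of $\lambda+\rho$, then
$\fZ$ acts through $\fZ^{\lambda,\nilp}$ on the Verma module over $\hg_\crit$
with highest weight $\mu$.
\item[(b)] Over $\fZ^{\lambda,\nilp}$ the tautological connection is gauge
equivalent to one with at most a simple pole and nilpotent residue.
\end{itemize}

Let $\Spec(\tZ)$ be the union of their formal neighborhoods; in \cite{FG}
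this algebra is denoted $\tZ_\fg^{\on{int},\nilp}$. A discrete quotient $B$
of $\fZ$ is \emph{admissible} if $\Spec(B)\subset\Spec(\tZ)$. Thus $B$ is a
finite product of rings, each of which becomes a quotient of some
$\fZ^{\lambda,\nilp}$ modulo a nilpotent ideal. We equip $V\otimes B\pparz$
with the operator $\theta=z(\partial_z+Y(A,z))$. The next statement is a form
of \cite{FG}, Lemma 1.5.

\begin{propconstr} \label{bundle}
For admissible $B$ there exists $g\in\cG(B\pparz)$ such that
$\Lambda_V:=g\cdot(V\otimes B[[z]])$ is a Deligne lattice for every
$V\in\Rep(\cG)$. The lattice $\Lambda_V$ does not depend on $g$.
\end{propconstr}

\begin{proof}
Independence follows from \lemref{unique}. For existence, by (b) and
induction we may assume that $g$ has been found modulo an ideal $J$ with
$J^2=0$. Lift it to $\cG(B\pparz)$ and write
$g^{-1}\theta g=z\partial_z+\sum a_iz^i$. Then $a_i\in\cg\otimes J$ for
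$i<0$, and $a_0$ is nilpotent in every representation. If the lowest term is
$a_{-n}z^{-n}$ with $n>0$, replace $g$ by $g\cdot\exp(bz^{-n})$, where
$b=(n-\on{ad}a_0)^{-1}a_{-n}$. This lowers the order of the pole and changes
nothing modulo $J$. After finitely many steps no pole is left.
\end{proof}

The free $B$-modules $\CV_B=\Lambda_V/z\Lambda_V$ form a vector bundle $\CV$
on $\Spec(\tZ)$, and the residues form an endomorphism $N_\CV$ of it. Clearly
$V\mapsto\CV$ is a tensor functor. By \lemref{unique}, $\CV$ is the bundle
considered in \cite{FG}, Sect.~5.1.

If $\CM\in\gmod^I$ is finitely generated, then the image of $\fZ$ in
$\End(\CM)$ is admissible. Indeed, $\CM$ is generated by a finite-dimensional
representation of the pro-solvable group $I$. So its annihilator in $\fZ$ is
open, and it has a finite filtration whose subquotients are quotients of
Verma modules; now apply (a). It follows that $\CV\otimes_{\tZ}\CM$ is
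defined for every $\CM\in\gmod^I$.

\ssec{Statement of the main theorem}

Let $\CZ_V$ be the central sheaf on $\Fl$ attached to $V$, and $N_V$ its
monodromy endomorphism. Their definition, and that of the isomorphism
$\CZ_V\star\CZ_W\simeq\CZ_{V\otimes W}$, is recalled in \secref{sect 3}. We
normalize both $N_V$ and $N_\CV$ as residues; another convention would
multiply them by the same constant. The following is \cite{FG}, Theorem 5.4.

\begin{thm} \label{main}
Let $\CM\in\gmod^I$ and $V,W\in\Rep(\cG)$.

\smallskip

\noindent{\em(1)} The convolution $\CZ_V\star\CM$ has cohomology only in
degree $0$.

\smallskip

\noindent{\em(2)} There is a canonical isomorphism of $\hg_\crit$-modules
$$\sigma_{V,\CM}:\CV\underset{\tZ}\otimes\CM\to\CZ_V\star\CM,$$
functorial in $V$ and $\CM$, which carries $N_\CV$ to $N_V$.

\smallskip

\noindent{\em(3)} Under the identification
$\CZ_{V\otimes W}\star\CM\simeq\CZ_V\star(\CZ_W\star\CM)$ we have
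$$\sigma_{V\otimes W,\CM}
=\sigma_{V,\CZ_W\star\CM}\circ(\id_\CV\otimes\,\sigma_{W,\CM})
=(\id_{\CZ_V}\star\,\sigma_{W,\CM})\circ\sigma_{V,\CW\otimes_{\tZ}\CM}.$$
\end{thm}

\ssec{The case of the vacuum module}

Let $\CF_V$ be the $G[[t]]$-equivariant D-module on $\Gr$ that corresponds to
$V$ under the geometric Satake equivalence. Infinitesimal translation of the
disc defines an operator on $\CF_V\star\BV=R\Gamma(\Gr,\CF_V)$, which for
trivial $V$ is $T$. Our starting point, which is also that of \cite{FG}, is
the following result of \cite{BD}, Sects.~5.4--5.6; see also \cite{Ra},
Sects.~1, 4 and 5.

\begin{thm}[Beilinson--Drinfeld] \label{BD}
The complex $\CF_V\star\BV$ has cohomology only in degree $0$. There is an
isomorphism of $\hg_\crit$-modules $\beta:V\otimes\BV\to\CF_V\star\BV$,
functorial in $V$, under which translation becomes $T+A$. For $v\in V$ and
$w\in W$, the maps $\beta(v)=\beta(v\otimes-)$ satisfy
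\begin{equation} \label{BD tensor}
(\id\star\,\beta(w))\circ\beta(v)=\beta(v\otimes w):
\BV\to\CF_V\star\CF_W\star\BV.
\end{equation}
\end{thm}

\section{Convolution in a family} \label{sect 2}

\ssec{The two-point loop group} \label{family}

Let $X=\Spec(R)$ and $X^\circ=X-\{0\}$. For an affine scheme $S$ of finite
type over $X$, let $O_S$ be the $t(t-z)$-adic completion of $\CO_S[t]$, and
let $K_S$ be obtained from it by inverting $t(t-z)$. Using these rings in
place of $\BC[[t]]$ and $\BC\ppart$, we obtain a loop group $\CG_S$ and a
central extension $\hg_S$ of $\fg\otimes K_S$ at the critical level. The
cocycle is given by the sum of the residues at $t=z$ and $t=0$.

Let $I_S\subset\CG_S$ consist of the regular loops whose Taylor expansion at
$t=0$ lies in $I$. It is pro-smooth over $S$, and $\Fl_S=\CG_S/I_S$ is
ind-projective over $S$ (see \cite{Ga}, Sect.~3.1).

Let $\bM_S$ be the $I_S$-equivariant derived category of discrete
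$\CO_S$-linear $\hg_S$-modules. Let $\bH_S$ be the $I_S$-equivariant derived
category of D-modules on $\Fl_S$ \emph{relative to $S$}, with
finite-dimensional support. Complexes are taken to be bounded and of finite
Tor-dimension over $S$; the second condition is automatic for smooth $S$.

An $I_S$-integrable module $\CN$ defines a sheaf
$\widetilde\CN=\CG_S\times^{I_S}\CN$ on $\Fl_S$ with a twisted flat
connection along the fibers. The Lie algebra $\hg_S$ acts on it horizontally,
by $\xi\cdot(g,n)=(g,\on{Ad}_{g^{-1}}(\xi)n)$. For $\CF\in\bH_S$ one sets
$$\CF\star\CN=R\Gamma_{DR}\bigl(\Fl_S/S,\ \CF\overset{L}\otimes\widetilde\CN\bigr).$$
Similarly, the convolution of two objects of $\bH_S$ is the de Rham direct
image of their twisted external product over $S$.

These are the definitions of \cite{BD}, Sect.~7, and \cite{FG2}, Sect.~22,
with $\CO_S$ in place of the ground field. They are set up for arbitrary
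families of points in \cite{GLC}, Sects.~1--2 and Appendix B, and with
Iwahori level structure in \cite{Nam}, Sect.~1. We use only the following
formal properties. They come from the composition, base change and K\"unneth
formulas for de Rham direct images, and are not special to the critical
level.

\begin{itemize}
\item[(C1)] Convolution is triangulated and $\CO_S$-bilinear. It makes
$\bH_S$ a monoidal category acting on $\bM_S$. For smooth $S$, each functor
$\CF\star-$ has finite cohomological amplitude, and its cohomologies commute
with filtered colimits of modules. Since $\Fl_S$ is ind-projective, the
convolution of two coherent objects of $\bH_S$ is coherent.

\item[(C2)] Convolution commutes with derived base change in $S$, and for
$S=\{0\}$ it is the usual convolution. Two maps $S\to X$ that agree on
$S_{\on{red}}$ give the same rings $O_S\subset K_S$, and therefore the same
categories and the same convolution.

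\item[(C3)] Expansion at $t=z$ and at $t=0$ identifies $\Fl_{X^\circ}$ with
$\Gr\times\Fl\times X^\circ$, and similarly for the groups and Lie algebras.
Let $\CK_V=\CF_V\boxtimes\delta_{1,\Fl}\boxtimes\CO_{X^\circ}$. Then
$\CK_V\star\CK_W\simeq\CK_{V\otimes W}$. For $\CN\in\gmod^{G[[t]]}$ and
$\CM\in\gmod^I$ we have
$$\CK_V\star(\CN\otimes\CM[z^{\pm1}])\simeq(\CF_V\star\CN)\otimes\CM[z^{\pm1}],$$
functorially and compatibly with associativity.
\end{itemize}

For an object $C$ over $X$ we write $C^\circ=C[z^{-1}]$ for its restriction
to $X^\circ$, and $C_0$ for its derived fiber at $0$. ``Torsion'' will always
mean $z$-power torsion.

\ssec{Logarithmic connections} \label{log}

Let $p,q:\Spec(R[\epsilon]/\epsilon^2)\to X$ be given by $z\mapsto z$ and
$z\mapsto(1+\epsilon)z$. For $C$ in $\bM_X$ or $\bH_X$, the objects $p^*C$
and $q^*C$ lie in the same category, by (C2). A \emph{logarithmic connection}
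on $C$ is an isomorphism $q^*C\simeq p^*C$ that is the identity modulo
$\epsilon$. It induces one on each $H^i(C)$.

On a module, such an isomorphism has the form $1+\epsilon\theta$ with
$\theta z=z(\theta+1)$. For a $\hg_X$-module we also have
$[\theta,\xi]=z\partial_z\xi$ for $\xi\in\hg_X$, the derivative being taken
at fixed $t$. Since the local coordinate $t-z$ moves with $z$, the natural
connection on $\BV\otimes\CM[z^{\pm1}]$ is $\theta=z(\partial_z+T)$. Its
convolution with the connection on $\CK_V$ is given by the same formula, with
the translation operator of $\CF_V\star\BV$ in place of $T$.

Over $z=0$ the maps $p$ and $q$ agree. So a logarithmic connection restricts
to an automorphism $1+\epsilon N_C$, where $N_C\in\End(C_0)$ is called the
residue. We say that $C$ is \emph{unipotent} if it is equipped with a
logarithmic connection whose residue is nilpotent. By (C2), logarithmic
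connections on $\CF$ and $C$ give one on $\CF\star C$, with residue
$N_\CF\star\id+\id\star N_C$. Hence a convolution of unipotent objects is
unipotent.

Tensoring $C$ with $0\to zR\to R\to\BC\to0$ gives exact sequences
\begin{equation} \label{UCT}
0\to H^i(C)/zH^i(C)\to H^i(C_0)\to\ker\bigl(z\,|\,H^{i+1}(C)\bigr)\to0.
\end{equation}
If $C$ has a logarithmic connection, then $N_C$ induces $\theta$ on the left
term. It induces $\theta+1$ on the right term, because
$\theta(z\otimes c)=z\otimes(\theta+1)c$ in $zR\otimes_RH^{i+1}(C)$.

For objects of $\bH_X$ we read these statements, and those about lattices, as
follows. Embed the support in $P\times X$, where $P$ is a projective space.
Relative D-modules become $D_P[z]$-modules, and we take their sections over
the standard affine charts of $P$.

\begin{lem} \label{torsion}
Let $C$ be unipotent. If the torsion submodule of $H^i(C)$ is killed by a
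single power of $z$, then it is zero, and $H^i(C)$ is a Deligne lattice in
$H^i(C^\circ)$.
\end{lem}

\begin{proof}
Put $H=H^i(C)$, and let $H'$ be its torsion submodule. By \eqref{UCT},
$\theta$ is nilpotent on $H/zH$, and hence on its subspace $H'/zH'$, while
$\theta+1$ is nilpotent on $\ker(z|H)$. If $H'\neq0$, let $n\geq0$ be maximal
with $z^nH'\neq0$. Then $z^n:H'/zH'\to\ker(z|H)$ is non-zero and satisfies
\eqref{eigen} with $c=n+1$, which is impossible.
\end{proof}

\section{Construction of the two families} \label{sect 3}

\ssec{Central sheaves as special fibers}

Regard $\CK_V$ as an ordinary regular holonomic D-module on $\Fl_{X^\circ}$,
and let $j$ be the embedding of $\Fl_{X^\circ}$ in $\Fl_X$. By definition,
$\CZ_V$ is the D-module of nearby cycles of $\CK_V$. Its monodromy is
unipotent by \cite{Ga}, Theorem 2.

We use the description of nearby cycles of \cite{Ka,Ma}; see also \cite{CDM}.
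Let $P$ be smooth, and let $\CK$ be a regular holonomic D-module on
$P\times X^\circ$ whose nearby cycles have unipotent monodromy. Then
$j_*\CK$, with $\theta=z\partial_z$, has a unique Deligne lattice that is a
coherent $D_P[z,\theta]$-submodule. Its fiber is the D-module of nearby
cycles, and its residue is the normalized logarithm of the monodromy. This
lattice is functorial, and it commutes with closed embeddings and smooth
pull-backs over $X$.

Let $\CL_V\subset j_*\CK_V$ be this lattice. It is $I_X$-equivariant, because
$I_X$ acts on its support through a smooth quotient. Thus $\CL_V$ is a
unipotent object of $\bH_X$, with fiber $\CZ_V$ and residue $N_V$. For
trivial $V$ it is the unit object.

\begin{prop} \label{monoidal}
The isomorphisms $\CK_V\star\CK_W\simeq\CK_{V\otimes W}$ extend uniquely to
isomorphisms $\CL_V\star\CL_W\simeq\CL_{V\otimes W}$. They make
$V\mapsto\CL_V$ a monoidal functor $\Rep(\cG)\to\bH_X$.
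\end{prop}

\begin{proof}
We first check that $\CL_V$ is coherent over $D_P[z]$. Let $\BG_m$ act on
$\Fl_X$ by rescaling $t$ and $z$ simultaneously. After untwisting, $\CK_V$ is
a direct sum of intersection cohomology modules of $\BG_m$-stable
subvarieties, so $j_*\CK_V$ is strongly equivariant. An equivariant ample
line bundle embeds the support equivariantly in $P\times X$, with $\BG_m$
acting diagonally on the projective space $P$. The generator $e$ of the
action is the sum of $\theta$ and a vector field on $P$, and it acts locally
finitely on sections over each standard chart. On such a chart $\CL_V$ is
therefore generated over $D_P[z,\theta]=\sum_k D_P[z]\,e^k$ by a
finite-dimensional $e$-stable subspace. The same subspace generates it over
$D_P[z]$.

By (C1), the unipotent object $\CL_V\star\CL_W$ has coherent cohomology. So
the torsion in each degree is killed by a single power of $z$, and it
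vanishes by \lemref{torsion}. Hence $\CL_V\star\CL_W$ lives in degree $0$ and
is a coherent Deligne lattice in $j_*\CK_{V\otimes W}$. Coherent lattices are
commensurable, so it equals $\CL_{V\otimes W}$ by \lemref{unique}. All the
objects involved are torsion-free, so uniqueness and the axioms of a monoidal
functor can be checked over $X^\circ$.
\end{proof}

At $z=0$ we recover the isomorphism
$\CZ_V\star\CZ_W\simeq\CZ_{V\otimes W}$ of \cite{Ga}, Theorem 1(c). Indeed,
the latter is composed of the K\"unneth isomorphism and the proper direct
image isomorphism for nearby cycles (see also \cite{AR}). In the description
above, each of the two is the reduction modulo $z$ of the identification of
lattices that is the identity over $X^\circ$.

Since $V^*$ is dual to $V$, \propref{monoidal} shows that $\CL_{V^*}\star-$
is right adjoint to $\CL_V\star-$ on $\bM_X$, the adjunction being
$R$-linear. Likewise, $\CZ_{V^*}\star-$ is right adjoint to $\CZ_V\star-$.

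\ssec{Insertion of the vacuum}

For $\CM\in\gmod^I$ put $\CM^\circ=\BV\otimes\CM[z^{\pm1}]$, and consider the
map
$$Y:\CM^\circ\to\CM\pparz,\qquad a\otimes m\,z^k\mapsto z^k\,Y(a,z)m.$$

The elements $x\otimes f$, with $x\in\fg$ and
$f\in R[t^{\pm1},(t-z)^{-1}]$, span a dense subalgebra of $\fg\otimes K_X$.
They act on $\CM^\circ$ through the expansions of $f$ at $t=z$ and at $t=0$.
Let them act on $\CM\pparz$ through the expansion
$f=\sum_{k\geq0}z^kf_k(t)$, where $f_k\in\BC[t^{\pm1}]$. This action
preserves $\CM[[z]]$, and modulo $z$ it is the given action of
$x\otimes f_0$ on $\CM$.

The map $Y$ commutes with $x\otimes f$. This is exactly the Jacobi identity
for the $\BV$-module $\CM$ (see \cite{FHL}), which reads
$$\underset{|t|>|z|}{\on{Res}}\,f\,x(t)Y(a,z)\,dt=
\underset{t=z}{\on{Res}}\,f\,Y(x(t-z)a,z)\,dt+
\underset{t=0}{\on{Res}}\,f\,Y(a,z)x(t)\,dt.$$

\begin{propconstr} \label{insertion}
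Let $\CM_X\subset\CM^\circ$ be the $R$-linear $\hg_X$-submodule generated by
$\vac\otimes\CM$.

\smallskip

\noindent{\em(1)} We have $\CM_X=Y^{-1}(\CM[[z]])$. It is a Deligne lattice
in $\CM^\circ$, with fiber $\CM$ and residue $0$.

\smallskip

\noindent{\em(2)} The module $\CM_X$ is $I_X$-integrable. It is finitely
generated if $\CM$ is.
\end{propconstr}

\begin{proof}
Identify $\CM$ with $\vac\otimes\CM$. Elements of $\fg[t^{\pm1}]$ are regular
at $t=z$, so they preserve $\CM$ and act on it in the given way. Hence
generators of $\CM$ generate $\CM_X$. Also, $\CM_X$ is a quotient of the
module induced from the representation $\CM[z]$ of $I_X$. This proves (2).

Every $f$ as above is congruent to $f_0$ modulo $z$. So $\CM+z\CM_X$ is a
submodule, and therefore equals $\CM_X$. Next, if $\CM_X[z^{-1}]$ contains
$a\otimes\CM$, then applying $x\otimes(t-z)^{-n}$ shows that it contains
$x_{-n}a\otimes\CM$. Thus $\CM_X[z^{-1}]=\CM^\circ$, and we conclude that
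$$\CM^\circ=z^{-1}\CM[z^{-1}]+\CM_X.$$
The map $Y$ is the identity on $\CM[z^{\pm1}]$. By equivariance it sends
$\CM_X$ into $\CM[[z]]$. Hence $\CM_X=Y^{-1}(\CM[[z]])$ and
$\CM_X/z\CM_X\simeq\CM$. By \eqref{fields}, $Y$ carries $\theta$ to
$z\partial_z$, which proves the rest of (1).
\end{proof}

\section{Proof of \thmref{main}} \label{sect 4}

Both sides of \eqref{intro main} commute with filtered colimits in $\CM$, and
our construction will be functorial. We may therefore assume that $\CM$ is
finitely generated. Fix an admissible ring $B$ through which $\fZ$ acts on
$\CM$.

\ssec{The two lattices}

Consider first the unipotent object $C=\CL_V\star\CM_X$ of $\bM_X$. Its fiber
is $\CZ_V\star\CM$, with residue $N_V$. By (C3), \secref{log} and
\thmref{BD},
\begin{equation} \label{generic}
C^\circ\simeq V\otimes\CM^\circ,\qquad\theta=z(\partial_z+T+A).
\end{equation}

On the other hand, by \eqref{fields} the map
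$Y:V\otimes\CM^\circ\to V\otimes\CM\pparz$ carries this operator $\theta$ to
$z(\partial_z+Y(A,z))$. With $g$ as in \pcref{bundle}, the target contains
the Deligne lattice
$$\Lambda_V\underset{B[[z]]}\otimes\CM[[z]]=g\cdot(V\otimes\CM[[z]]).$$
It is commensurable with $V\otimes\CM[[z]]$, and its fiber is
$\CV_B\otimes_B\CM$, with residue $N_\CV$. It is stable under the elements
$x\otimes f$, because $B$ commutes with $\hg_\crit$.

Let $L_V(\CM)\subset V\otimes\CM^\circ$ be its preimage under $Y$. The image
of $Y$ contains $V\otimes\CM[z^{\pm1}]$, so it is $z$-adically dense. Hence
$L_V(\CM)$ is a $\hg_X$-stable Deligne lattice with the same fiber and the
same residue. By \pcref{insertion}(1), it is commensurable with
$V\otimes\CM_X$. It does not depend on $B$, and it is functorial in $V$ and
$\CM$.

\begin{thm} \label{lattices}
The object $\CL_V\star\CM_X$ is a torsion-free module placed in degree $0$,
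and \eqref{generic} identifies it with $L_V(\CM)$.
\end{thm}

Taking fibers at $z=0$ gives parts (1) and (2) of \thmref{main}. The proof of
\thmref{lattices} rests on the following finiteness property of $C$.

\begin{lem} \label{bounded}
Let $d$ be an integer such that $H^i(\CZ_V\star\CN)=0$ for all $i>d$ and all
$\CN\in\gmod^I$. Let $\CQ\in\bM_X$ be a torsion module placed in degree $0$.
Then every morphism $C\to\CQ[-d]$ is killed by a power of $z$.
\end{lem}

\begin{proof}
Put $C'=\CL_{V^*}\star\CQ[-d]$. By hypothesis and adjunction,
$\CZ_{V^*}\star-$ lowers cohomological degrees by at most $d$. Since $\CQ_0$
lives in degrees $\geq-1$, so does $C'_0$. By \eqref{UCT}, $z$ is injective
on $H^i(C')$ for $i<0$. But $C'$ has torsion cohomology, because
$\CQ^\circ=0$. Hence $C'$ lives in degrees $\geq0$, and
$$\Hom(C,\CQ[-d])\simeq\Hom(\CM_X,C')\simeq\Hom(\CM_X,H^0(C')).$$
This $R$-module is torsion, since $\CM_X$ is finitely generated and $H^0(C')$
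is torsion.
\end{proof}

\ssec{Proof of \thmref{lattices}}

Let $k$ be the least non-negative integer satisfying the hypothesis of
\lemref{bounded}. It exists by (C1), and it does not depend on $\CM$. We
claim that
\begin{equation} \label{vanishing}
H^d(C)=0\quad\text{for } d\geq\max(k,1).
\end{equation}
Otherwise, take the largest $d$ with $\CQ:=H^d(C)\neq0$. As $d\geq1$, the
module $\CQ$ is torsion by \eqref{generic}. As $d\geq k$, \lemref{bounded}
applies to the truncation map $C\to\CQ[-d]$, and shows that a single power of
$z$ kills $\CQ$. Then $\CQ=0$ by \lemref{torsion}, a contradiction.

If $k\geq1$, then \eqref{vanishing} and \eqref{UCT} give
$H^i(\CZ_V\star\CM)=0$ for $i\geq k$. This holds for all finitely generated
$\CM$, and so for all $\CM$, contrary to the minimality of $k$. Thus $k=0$.
In other words, $\CZ_V\star-$ is right exact, and $C$ lives in degrees
$\leq0$.

The same argument shows that $\CZ_{V^*}\star-$ is right exact, so its right
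adjoint $\CZ_V\star-$ is left exact. Thus $C_0$ lives in degree $0$. By
\eqref{UCT}, $H^i(C)$ is torsion-free for $i\leq0$, and by \eqref{generic} it
is torsion for $i<0$. So $C$ lives in degree $0$ and is a Deligne lattice in
$V\otimes\CM^\circ$.

Since $V\otimes\CM_X$ is finitely generated, $z^n(V\otimes\CM_X)\subset C$
for large $n$. By \lemref{bounded} with $d=0$, the projection
$C\to V\otimes(\CM^\circ/\CM_X)$ is killed by a power of $z$, so
$z^nC\subset V\otimes\CM_X$ for large $n$. Therefore $C$ is commensurable
with $L_V(\CM)$, and the two are equal by \lemref{unique}. \qed

\ssec{Compatibility with tensor products}

It remains to prove \thmref{main}(3). Let $B$ act on $\CM^\circ$ through the
factor $\CM$. Extending the maps of \thmref{BD} by linearity, we obtain for
every $v\in V\otimes B[z^{\pm1}]$ a morphism
$$\beta(v):\CM^\circ\to V\otimes\CM^\circ\simeq\CK_V\star\CM^\circ,$$
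which need not commute with $\theta$. It satisfies
$Y\circ\beta(v)=v\cdot Y$.

If $v$ also lies in $\Lambda_V$, it follows that $\beta(v)$ maps $\CM_X$ to
$L_V(\CM)=\CL_V\star\CM_X$. The fiber of this map at $z=0$ is
$$\sigma_{V,\CM}(\bar v):=\sigma_{V,\CM}(\bar v\otimes-):\CM\to\CZ_V\star\CM,$$
where $\bar v\in\CV_B$ is the class of $v$. Every element of $\CV_B$ arises
in this way, since Laurent polynomials are dense in Laurent series.

For such elements $v\in\Lambda_V$ and $w\in\Lambda_W$ we claim that
$$(\id\star\,\beta(w))\circ\beta(v)=\beta(v\otimes w):
\CM_X\to\CL_V\star\CL_W\star\CM_X\simeq\CL_{V\otimes W}\star\CM_X.$$
The target is a torsion-free module, so it is enough to check this over
$X^\circ$. There both sides are $B[z^{\pm1}]$-bilinear in $(v,w)$ by (C3),
and for $v\in V$, $w\in W$ the equality is \eqref{BD tensor}. Passing to
$z=0$, we find
$$(\id\star\,\sigma_{W,\CM}(\bar w))\circ\sigma_{V,\CM}(\bar v)
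=\sigma_{V\otimes W,\CM}(\bar v\otimes\bar w).$$

By functoriality of $\sigma_V$ with respect to the morphism
$\sigma_{W,\CM}(\bar w)$, the left-hand side equals
$\sigma_{V,\CZ_W\star\CM}(\bar v)\circ\sigma_{W,\CM}(\bar w)$. This is the
first equality in (3). The second one is the functoriality of $\sigma_V$ with
respect to $\sigma_{W,\CM}$. The proof of \thmref{main} is complete. \qed

\ssec{The spherical case}

The same proof applies with $G[[t]]$ in place of $I$. In this case $\CL_V$ is
simply the constant family $\CF_V\boxtimes\CO_X$, placed on the locus
$\Gr\times X$ of modifications at the point $t=z$. Its fiber is $\CF_V$ and
its residue is $0$. We thus recover \cite{FG}, Theorem 1.10:

\begin{thm} \label{spherical}
For $\CM\in\gmod^{G[[t]]}$, the convolution $\CF_V\star\CM$ has cohomology
only in degree $0$. It is isomorphic to $\CV\otimes_{\tZ}\CM$, functorially
and compatibly with tensor products as in \thmref{main}(3). The operator
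$N_\CV$ acts on it by zero.
\end{thm}

In particular, let $\CM$ be finitely generated and let $B$ be the image of
$\fZ$ in $\End(\CM)$. Since $\CV_B$ is free and $\CM$ is faithful over $B$,
the operator $N_\CV$ vanishes on $\CV_B$ for every $V$. So every
$G[[t]]$-integrable module is supported scheme-theoretically on
monodromy-free opers, which is \cite{FG}, Corollary 1.11.

\end{document}
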